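\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\C}{\mathbb{C}}

\title[Convexity for conical K\"ahler--Einstein metrics]{A short entropy proof of the convexity of the regular set of conical K\"ahler--Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Datar proved that the regular set of a twisted K\"ahler--Einstein metric with cone singularities along a simple normal crossing divisor is geodesically convex. His proof rests on the Colding--Naber theorem on H\"older continuity of tangent cones. We replace that theorem by an inequality for the Nash entropy along a minimal geodesic of a smooth manifold, proved in half a page. The resulting proof uses no Gromov--Hausdorff convergence, no Cheeger--Colding or RCD theory, and no H\"older or Schauder estimates at the divisor. It applies to every minimal geodesic.
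\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\hat\omega)$ be a compact connected K\"ahler manifold of complex dimension $n$. Let $D=\bigcup D_j$ be a simple normal crossing divisor with defining sections $S_j$, whose norms are taken in smooth Hermitian metrics. Fix $\beta_j\in(0,1)$, $\lambda\in\mathbb R$ and a smooth volume form $\Omega$. Let $\omega=\hat\omega+\ddb\varphi$, with $\varphi$ bounded and $\hat\omega$-plurisubharmonic, solve
\begin{equation}\label{MA}
\omega^n=\frac{e^{-\lambda\varphi}\,\Omega}{\prod_j|S_j|^{2(1-\beta_j)}}.
\end{equation}
On $X^\circ=X\setminus D$, the form $\omega$ defines a smooth metric $g$ with $\Ric(\omega)=\lambda\omega+\chi$, where $\chi$ is smooth on $X$. By Guenancia--P\u aun \cite[Theorem A]{GP}, each point of $D$ is the centre of holomorphic coordinates in which $D=\{z_1\cdots z_\nu=0\}$ and
\begin{equation}\label{cone}
C^{-1}g_{\rm cone}\le g\le Cg_{\rm cone},\qquad g_{\rm cone}=\sum_{j=1}^n|z_j|^{2\alpha_j-2}|dz_j|^2 .
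\end{equation}
Here $\alpha_1,\dots,\alpha_\nu\in(0,1)$ are the relevant $\beta_j$, and $\alpha_j=1$ for $j>\nu$. Hence the metric completion of $(X^\circ,g)$ is homeomorphic to $X$. We denote it by $(X,d)$. A \emph{minimal geodesic} is a unit-speed path $\gamma:[0,l]\to X$ with $d(\gamma(0),\gamma(l))=l$.

\begin{theorem}
If one interior point of a minimal geodesic of $(X,d)$ lies in $X\setminus D$, then all its interior points do.
\end{theorem}

\subsection*{Previous proofs}
Datar \cite[Theorem 1.1]{Da} proved this for minimal geodesics that are limits of geodesics of his smooth approximating metrics. His proof has four parts.
\begin{enumerate}
\item He approximates $\omega$ by smooth metrics with a uniform lower Ricci bound, using Demailly's regularization and Ko\l odziej's estimate.
\item He identifies their Gromov--Hausdorff limit with $(X,d)$, using Cheeger--Colding theory and an almost-convexity lemma.
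\item He bounds the volume density along $D$, using a second approximation and the asymptotics of cone metrics from \cite{CDS}.
\item He applies the theorem of Colding--Naber \cite{CN}.
\end{enumerate}

The shortest route I know through the present literature is different. The conical $C^{2,\alpha,\beta}$ estimate \cite[Theorem B]{GP} identifies the tangent cones. De Borbon--Spotti \cite{dBS} show that such metrics define RCD spaces, using the Schauder estimates of Guo--Song and a criterion of Honda. One then applies Deng's extension \cite{De} of the Colding--Naber theorem to RCD spaces. Deng's theorem covers all minimal geodesics, so I do not claim the removal of Datar's restriction as new. In both routes the main difficulty lies in the H\"older continuity of tangent cones. The recent convexity theorem of Li--Wang \cite{LW} for tangent Ricci shrinkers also follows the Colding--Naber method.

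\subsection*{What is new}
The contribution is the proof. Instead of comparing the shapes of small balls along a geodesic, we compare one number, the Nash entropy $N(x,s)$ of the heat kernel with pole $x$ at time $s$. Lemma~\ref{holder} shows that, under a lower Ricci bound,
\[
|N(\gamma(b),s)-N(\gamma(a),s)|\le C\sqrt{b-a}
\]
away from the ends of a minimal geodesic, with $C$ \emph{independent of $s$}. To my knowledge this estimate and its proof are new. It replaces part (4) and makes part (2) unnecessary. Part (3) is replaced by Lemma~\ref{detect}, which shows that the entropy detects $D$ because a holomorphic vector field of bounded length must be tangent to $D$. Part (1) is done by truncation in Lemma~\ref{smooth}, without the theorems of Demailly and Ko\l odziej.

The only result about cone metrics that we quote is \eqref{cone}, which is already used in \cite{Da} to define $(X,d)$. It does not by itself give convexity: in polar coordinates $g_{\rm cone}$ is bi-Lipschitz to the Euclidean metric. All other inputs are classical facts about smooth manifolds and bounded potentials, and are stated where they are used.

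\subsection*{Borrowed ideas}
Smoothing the distance function by the heat flow, and the bound \eqref{pinch}, come from \cite{CN}. Lemma~\ref{ni} is an integrated form of Ni's entropy formula \cite{Ni}. The use of the pointed Nash entropy to detect regular points, and its Lipschitz dependence on the pole, appear for the Ricci flow in Hein--Naber \cite{HN} and Bamler \cite{Ba}. For recent uses of this entropy under Ricci bounds, see \cite{Ge,Re}. The use of the Chern--Lu inequality in Lemma~\ref{smooth} follows \cite{JMR,CDS,Da}. The last step of Section~\ref{final} is a standard no-corner argument, used for example in \cite{LW}.

\section{Entropy on a smooth manifold}

In this section $(M,g)$ is a closed connected manifold of dimension $m\ge2$ with $\Ric\ge-Kg$, $K\ge0$. Let $H_s(x,y)$ be the heat kernel of $\partial_s-\Delta$, and let $P_sf(x)=\int H_s(x,\cdot)f$. Always $0<s\le1$. Unless stated otherwise, $C$ depends only on $m$ and $K$. We use three classical inequalities.
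\begin{itemize}
\item \emph{Laplacian comparison.} If $r=d(p,\cdot)$, then $\Delta r\le (m-1)/r+\sqrt{mK}$ as distributions.
\item \emph{Bakry--\'Emery} \cite{BGL}. If $f$ is Lipschitz, then $|\nabla P_sf|^2\le e^{2Ks}P_s|\nabla f|^2$.
\item \emph{Li--Yau} \cite{LY}. If $h=H_s(x,\cdot)$, then $|\nabla\log h|^2-2\partial_s\log h\le C/s$.
\end{itemize}
With $h=H_s(x,\cdot)$, define
\[
N(x,s)=-\int h\log h-\frac m2\log(4\pi es),\qquad I(x,s)=\int|\nabla\log h|^2\,h .
\]
With this normalization $N(x,s)\to0$ as $s\to0$; see \cite{Ni,Xu}. Since $\int h=1$, integrating the Li--Yau inequality against $h$ gives
\begin{equation}\label{fisher}
I(x,s)\le C/s .
\end{equation}
Differentiating in the pole, and using $\int\nabla_xH_s(x,\cdot)=0$, gives
\begin{equation}\label{grad}
\nabla_xN(x,s)=-\big(\nabla P_s(\log h)\big)(x),
\end{equation}
where on the right the function $h$ is held fixed. By Bakry--\'Emery and \eqref{fisher},
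\begin{equation}\label{lip}
|\nabla_xN(x,s)|\le C/\sqrt s .
\end{equation}
This bound degenerates as $s\to0$. The next one does not.

\begin{lemma}\label{holder}
Let $\gamma:[0,l]\to M$ be a unit-speed minimal geodesic. Let $0<\delta\le a<b\le l-\delta$ with $b-a\le1$. Then for all $s\in(0,1]$,
\[
|N(\gamma(b),s)-N(\gamma(a),s)|\le C(m,K,\delta)\sqrt{b-a}.
\]
\end{lemma}

\begin{proof}
Let $\phi(r)=r$ for $r\ge\delta$ and $\phi(r)=(r^2+\delta^2)/(2\delta)$ for $0\le r\le\delta$. Put
\[
u=\phi(d(\gamma(0),\cdot)),\qquad v=\phi(d(\gamma(l),\cdot)).
\]
These functions are $1$-Lipschitz, and $u+v\ge l$ because $\phi(r)\ge r$. Laplacian comparison gives $\Delta u,\Delta v\le A:=m/\delta+\sqrt{mK}$ on all of $M$. Therefore
\[
l-v-As\le l-P_sv\le P_su\le u+As .
\]
For $t\in[a,b]$ we have $u=l-v=t$ at $\gamma(t)$. So $F(t)=P_su(\gamma(t))$ satisfies
\begin{equation}\label{pinch}
|F(t)-t|\le As .
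\end{equation}

Put $G(t)=N(\gamma(t),s)$ and let $\varepsilon>0$. Fix $t$, let $h=H_s(\gamma(t),\cdot)$, and apply Bakry--\'Emery to the function $f=u-\varepsilon\log h$. By \eqref{grad},
\begin{align*}
F'(t)+\varepsilon G'(t)=\langle\nabla P_sf,\dot\gamma(t)\rangle
&\le\frac12e^{2Ks}+\frac12\int|\nabla u-\varepsilon\nabla\log h|^2\,h\\
&\le\frac12e^{2Ks}+\frac12-\varepsilon\int\langle\nabla u,\nabla h\rangle+\frac{\varepsilon^2}{2}I(\gamma(t),s)\\
&\le1+Cs+A\varepsilon+C\varepsilon^2/s .
\end{align*}
The last line uses $\Delta u\le A$ and \eqref{fisher}. Integrate over $[a,b]$. Since $F(b)-F(a)\ge b-a-2As$ by \eqref{pinch}, the leading terms cancel, leaving
\[
G(b)-G(a)\le\frac{2As}{\varepsilon}+(b-a)\Big(\frac{Cs}{\varepsilon}+A+\frac{C\varepsilon}{s}\Big).
\]
The choice $\varepsilon=s/\sqrt{b-a}$ gives $G(b)-G(a)\le C(m,K,\delta)\sqrt{b-a}$. Reversing $\gamma$ gives the same bound for $G(a)-G(b)$.
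\end{proof}

\begin{lemma}[Ni]\label{ni}
Fix $x$, and let $Q(s)=\int\big|\nabla^2\log h+\frac{g}{2s}\big|^2h$, where $h=H_s(x,\cdot)$. Then
\[
\int_0^{s/2}\tau\,Q(\tau)\,d\tau\le Cs-N(x,s).
\]
\end{lemma}

\begin{proof}
Primes denote $\partial_s$. Integration by parts and Bochner's formula give the standard identities
\[
N'=I-\frac m{2s},\qquad I'=-2\int\big(|\nabla^2\log h|^2+\Ric(\nabla\log h,\nabla\log h)\big)h .
\]
Since $\int h\,\Delta\log h=-I$, we also have $Q=\int|\nabla^2\log h|^2h-I/s+m/(4s^2)$. Hence
\[
(s^2N')'\le-2s^2Q+2Ks^2I\le-2s^2Q+Cs .
\]
As $s\to0$ we have $N\to0$, and $s^2N'\to0$ by \eqref{fisher}. Integrating twice gives
\[
N(x,s)\le Cs-2\int_0^s\tau\Big(1-\frac\tau s\Big)Q(\tau)\,d\tau\le Cs-\int_0^{s/2}\tau\,Q(\tau)\,d\tau .\qedhere
\]
\end{proof}

\section{Smooth approximation}

We will use the following form of the interior estimates for the Monge--Amp\`ere equation.

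\medskip
\noindent\textbf{(R)} \emph{Let $\omega_i$ be K\"ahler metrics on an open subset of $\C^n$, uniformly equivalent to the Euclidean metric on each compact subset. Suppose $\Ric(\omega_i)=\lambda_i\omega_i+\chi_i$, with the numbers $\lambda_i$ bounded and the forms $\chi_i$ bounded in $C^\infty_{\rm loc}$. Then the $\omega_i$ are bounded in $C^\infty_{\rm loc}$.}
\medskip

Indeed, on a small ball the $\omega_i$ have uniformly bounded potentials $u_i$. These have bounded Laplacians, so they are bounded in $C^{1,1/2}_{\rm loc}$. The functions $f_i=\log\det(\partial_a\partial_{\bar b}u_i)+\lambda_iu_i$ are bounded and satisfy $\ddb f_i=-\chi_i$, so they are bounded in $C^\infty_{\rm loc}$. The Evans--Krylov estimate (see \cite{Wa}) and Schauder theory now apply to $\det(\partial_a\partial_{\bar b}u_i)=e^{f_i-\lambda_iu_i}$.

\begin{lemma}\label{smooth}
There are smooth K\"ahler metrics $\omega_k$ on $X$ and constants $c,K>0$ such that
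\[
\omega_k\ge c\,\hat\omega,\qquad\Ric(\omega_k)\ge-K\omega_k,\qquad\omega_k\to\omega\ \text{ in }C^\infty_{\rm loc}(X^\circ).
\]
\end{lemma}

\begin{proof}
Let $\mu=1+|\lambda|$. Write \eqref{MA} as $\omega^n=e^{\mu\varphi-\Psi}\hat\omega^n$, where
\[
\Psi=(\lambda+\mu)\varphi+\sum_j(1-\beta_j)\log|S_j|^2+\log(\hat\omega^n/\Omega).
\]
On $X^\circ$ this function is smooth and satisfies $\ddb\Psi\ge-C\hat\omega$. It tends to $-\infty$ at $D$. Fix a smooth convex function $\theta$ with $\theta(t)=0$ for $t\le-1$ and $\theta(t)=t$ for $t\ge1$, and put $\Psi_k=\theta(\Psi+k)-k$. The $\Psi_k$ are smooth on $X$, decrease to $\Psi$, and satisfy $\ddb\Psi_k\ge-C\hat\omega$. On each compact subset of $X^\circ$ they equal $\Psi$ for large $k$.

Since $\mu>0$, the Aubin--Yau theorem \cite{Au,Ya} gives smooth K\"ahler metrics $\omega_k=\hat\omega+\ddb\varphi_k$ with
\[
\omega_k^n=e^{\mu\varphi_k-\Psi_k}\hat\omega^n .
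\]
The comparison principle \cite{GZ} states that $\int_E\omega^n\le\int_E\omega_k^n$ for $E=\{\varphi_k<\varphi\}$. But $\omega_k^n<\omega^n$ on the open set $E\cap X^\circ$, so this set is empty. The same argument compares $\varphi_k$ with $\varphi_{k+1}$. Thus $\varphi\le\varphi_{k+1}\le\varphi_k\le\varphi_1$ on $X^\circ$. In particular the $\varphi_k$ are uniformly bounded and decrease to some $\varphi_\infty\ge\varphi$. By dominated convergence,
\[
\int e^{\mu\varphi_\infty-\Psi}\hat\omega^n=\int\hat\omega^n=\int e^{\mu\varphi-\Psi}\hat\omega^n,
\]
so $\varphi_\infty=\varphi$ almost everywhere.

Next,
\begin{equation}\label{ric}
\Ric(\omega_k)=-\mu\omega_k+\mu\hat\omega+\Ric(\hat\omega)+\ddb\Psi_k\ge-\mu\omega_k-C\hat\omega .
\end{equation}
Put $w=\tr_{\omega_k}\hat\omega$ and $\Delta_k=\tr_{\omega_k}\ddb$. Given \eqref{ric}, the Chern--Lu inequality (see \cite[\S7]{JMR}) states that $\Delta_k\log w\ge-\mu-Bw$, where $B$ depends only on $C$ and $\hat\omega$. Since $\Delta_k\varphi_k=n-w$,
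\[
\Delta_k\big(\log w-(B+1)\varphi_k\big)\ge w-\mu-n(B+1).
\]
The maximum principle bounds $w$ uniformly. So $\omega_k\ge c\hat\omega$, and \eqref{ric} gives the Ricci bound.

On compact subsets of $X^\circ$ the ratio $\omega_k^n/\hat\omega^n$ is uniformly bounded, so there $\omega_k$ is uniformly equivalent to $\hat\omega$. By \eqref{ric} and (R), the $\omega_k$ are bounded in $C^\infty_{\rm loc}(X^\circ)$. They converge weakly to $\omega$, hence smoothly on $X^\circ$.
\end{proof}

Let $g_k$, $d_k$ and $N_k$ be the Riemannian metric, distance and entropy of $(X,\omega_k)$. The lengths of any fixed path in $X^\circ$ converge, so
\begin{equation}\label{dist}
\limsup_k d_k(x,y)\le d(x,y)\qquad(x,y\in X^\circ).
\end{equation}

\section{The entropy detects the divisor}

We recall that the short-time behaviour of the heat kernel is local.

\medskip
\noindent\textbf{(H)} \emph{Let $M_i$ be closed Riemannian $m$-manifolds, each containing a copy of an open set $U$ on which their metrics converge in $C^\infty_{\rm loc}$ to a Riemannian metric. For $y\in U$ there is a constant $C$ such that their heat kernels satisfy}
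\[
\big|(4\pi s)^{m/2}H^i_s(y,z)-e^{-d_{M_i}(y,z)^2/4s}\big|\le Cs\qquad\text{\emph{for all} } i,\ z\in M_i,\ 0<s\le1 .
\]

To see the uniformity, take the Minakshisundaram--Pleijel parametrix \cite[Ch.~VI]{Ch}
\[
E_s=\zeta\,(4\pi s)^{-m/2}e^{-r^2/4s}(u_0+su_1+\dots+s^mu_m),\qquad u_0=1+O(r^2).
\]
Here $r=d_{M_i}(y,\cdot)$, and $\zeta$ is a cutoff equal to $1$ near $y$ and supported in a small normal ball. The parametrix is built from the metric on that ball alone. It tends to $\delta_y$ as $s\to0$, and $|(\partial_s-\Delta)E_s|\le C$ uniformly in $i$. Duhamel's formula gives $|H_s^i(y,\cdot)-E_s|\le Cs$ on all of $M_i$, which implies (H).

\begin{lemma}\label{detect}
\textup{(a)} If $x\in X^\circ$, then $\liminf_{s\to0}\,\inf_kN_k(x,s)\ge0$.

\textup{(b)} If $x\in D$, there is $\eta\in(0,1)$ with the following property. For each $s\in(0,\eta)$, every neighbourhood of $x$ contains a point $y\in X^\circ$ with $\limsup_kN_k(y,s)\le-\eta$.
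\end{lemma}

\begin{proof}
(a) Let $h$ be the heat kernel of $g_k$ with pole $x$ at time $s$, and put $f=(4\pi s)^nh$. Then
\[
N_k(x,s)=\int h\log(2/f)-\log2-n .
\]
By (H), $f\le2$ for small $s$ and all $k$. So the integral is at least its part over the ball of radius $R\sqrt s$ about $x$. By (H) again, as $s\to0$ this part converges, uniformly in $k$, to
\[
\int_{\{\xi\in\mathbb R^{2n}:\,|\xi|<R\}}(4\pi)^{-n}e^{-|\xi|^2/4}\Big(\log2+\frac{|\xi|^2}{4}\Big)\,d\xi .
\]
This tends to $\log2+n$ as $R\to\infty$.

\smallskip
(b) Suppose not. Then for each $i\ge2$ there are $s_i<1/i$ and a neighbourhood $V_i$ of $x$ such that
\begin{equation}\label{contra}
\limsup_kN_k(y,s_i)>-1/i\qquad\text{for all }y\in V_i\setminus D .
\end{equation}

\emph{Rescaling.} In the coordinates \eqref{cone} centred at $x$, put
\[
Y=\C^n\setminus\{z_1\cdots z_\nu=0\},\qquad\mathbf 1=(1,\dots,1),\qquad T_i(z)=(r_i^{1/\alpha_1}z_1,\dots,r_i^{1/\alpha_n}z_n).
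\]
Here $r_i>0$ is chosen so small that $r_i^2\le s_i/2$ and $y_i:=T_i(\mathbf 1)\in V_i$. Since $T_i^*g_{\rm cone}=r_i^2g_{\rm cone}$, the metrics $r_i^{-2}T_i^*g$ satisfy \eqref{cone} on domains exhausting $Y$. They satisfy the hypothesis of (R) with $\lambda_i=\lambda r_i^2$ and $\chi_i=T_i^*\chi$. So a subsequence converges in $C^\infty_{\rm loc}(Y)$ to a K\"ahler metric $g_\infty$ that satisfies \eqref{cone} on all of $Y$. By \eqref{contra} and Lemma~\ref{smooth}, we can choose $k_i$ so large that
\[
N_{k_i}(y_i,s_i)>-1/i\qquad\text{and}\qquad r_i^{-2}T_i^*g_{k_i}\to g_\infty\ \text{ in }C^\infty_{\rm loc}(Y).
\]

\emph{The limit has a radial vector field centred in $Y$.} Let $h_i(z,s)$ be the heat kernel of $(X,r_i^{-2}g_{k_i})$ with pole $y_i$, evaluated at $T_i(z)$. By (H) and interior parabolic estimates, a subsequence converges in $C^\infty_{\rm loc}(Y\times(0,1))$ to a solution $h\ge0$ of the heat equation of $g_\infty$. Fix a small closed ball $B\subset Y$ centred at $\mathbf 1$. By (H), as $s\to0$,
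\[
(4\pi s)^nh(\mathbf 1,s)\to1,\qquad(4\pi s)^n\max_{\partial B}h(\cdot,s)\to0 .
\]
Hence $h>0$ everywhere, by the strong maximum principle on the connected manifold $Y$. Also, for some small $s_0$, the function $h(\cdot,s_0)$ has a local maximum at an interior point $o$ of $B$.

Apply Lemma~\ref{ni} to $g_{k_i}$ at $(y_i,s_i)$. The expression $\tau Q(\tau)\,d\tau$ is invariant under parabolic rescaling, and $r_i^2\le s_i/2$. So the function $Q_i$ associated with $r_i^{-2}g_{k_i}$ and $y_i$ satisfies
\[
\int_0^1s\,Q_i(s)\,ds\le Cs_i+1/i\longrightarrow0 .
\]
Passing to the limit on compact sets gives $\nabla^2\log h=-g_\infty/(2s)$ on $Y\times(0,1)$. Thus the vector field $W=-2s_0\nabla\log h(\cdot,s_0)$ satisfies
\[
\nabla W=\mathrm{Id}\ \text{ on }Y,\qquad W(o)=0 .
\]

\emph{No such field exists.} Since $g_\infty$ is K\"ahler and $\nabla W$ commutes with the complex structure, the functions $W^j=dz_j(W)$ are holomorphic on $Y$. The function $|W|$ is $1$-Lipschitz for $g_\infty$. So \eqref{cone} shows that, on the part of $Y$ in any bounded subset of $\C^n$, it is bounded and
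\[
|W^j|\le C|z_j|^{1-\alpha_j}.
\]
By Riemann's extension theorem, $W^j$ is entire. For $j\le\nu$ we have $\alpha_j<1$, so $W^j$ vanishes on $\{z_j=0\}$. Hence $W^j/z_j$ is entire too.

By \eqref{cone}, $(Y,g_\infty)$ is incomplete. By Hopf--Rinow there is an inextendible unit-speed geodesic $\kappa:[0,R)\to Y$ with $\kappa(0)=o$ and $R<\infty$. It has finite $g_{\rm cone}$-length, so it converges in $\C^n$ to a point with $z_j=0$ for some $j\le\nu$. Along $\kappa$, the field $W-t\dot\kappa$ is parallel and vanishes at $t=0$. So $W=t\dot\kappa$, and
\[
\frac{d}{dt}\log|z_j(\kappa(t))|=\frac1t\operatorname{Re}\frac{W^j}{z_j}(\kappa(t)).
\]
The right side is bounded on $[R/2,R)$. This contradicts $z_j(\kappa(t))\to0$.
\end{proof}

\section{Proof of the theorem}\label{final}

\noindent\textbf{Step 1.} \emph{For $p\in X^\circ$ and $q\in X\setminus\{p\}$, there is a minimal geodesic $\sigma:[0,L]\to X$ from $p$ to $q$ with $\sigma([0,L))\subset X^\circ$.}

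\smallskip
By \eqref{dist} and a diagonal choice, there are points $q_k\in X^\circ$ with $q_k\to q$ and $\limsup d_k(p,q_k)\le d(p,q)$. Let $\sigma_k:[0,L_k]\to X$ be a unit-speed $g_k$-minimal geodesic from $p$ to $q_k$. Pass to a subsequence along which $L_k\to L\le d(p,q)$ and $\dot\sigma_k(0)$ converges. We have $L>0$ because $\omega_k\ge c\hat\omega$. Let $\sigma:[0,T)\to X^\circ$ be the maximal $g$-geodesic with the limiting initial velocity. By continuous dependence for ODEs, $\sigma_k(t)\to\sigma(t)$ for $t<\min(T,L)$.

Suppose that $T<L$. As $t\to T$, the point $\sigma(t)$ converges to some $x\in X$, and $x\in D$ by maximality. Put $\delta=\frac12\min(T,L-T)$. Let $\max(\delta,T-1)\le a<b<T$, $y\in X^\circ$ and $s\in(0,1]$. Apply Lemma~\ref{holder} to $\sigma_k$ between $a$ and $b$. Then use \eqref{lip} and \eqref{dist} to move the poles from $\sigma_k(a)$ to $\sigma(a)$ and from $\sigma_k(b)$ to $y$. Letting $k\to\infty$ and then $b\to T$, we get
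\[
\liminf_kN_k(y,s)\ge\inf_kN_k(\sigma(a),s)-C\sqrt{T-a}-\frac{C}{\sqrt s}\,d(x,y),
\]
with $C$ independent of $a$, $s$ and $y$.

Take $\eta$ from Lemma~\ref{detect}(b) for the point $x$. First fix $a$ so that $C\sqrt{T-a}\le\eta/4$. Then, by Lemma~\ref{detect}(a), fix $s<\eta$ so that $\inf_kN_k(\sigma(a),s)\ge-\eta/4$. Now every $y\in X^\circ$ close enough to $x$ has $\liminf_kN_k(y,s)\ge-3\eta/4$ along our subsequence. This contradicts Lemma~\ref{detect}(b).

Hence $T\ge L$. Since $\omega_k\ge c\hat\omega$, we have $d_{\hat\omega}(\sigma_k(t),q_k)\le c^{-1/2}(L_k-t)$. Letting $k\to\infty$ shows that $\sigma(t)\to q$ as $t\to L$. So $\sigma$ joins $p$ to $q$ and has length $L\le d(p,q)$. It is therefore minimal.

\medskip
\noindent\textbf{Step 2.} Let $\gamma:[0,l]\to X$ be any minimal geodesic with $\gamma(a)\in X^\circ$ for some $a\in(0,l)$. Replace $\gamma|_{[a,l]}$ by the geodesic from $\gamma(a)$ to $\gamma(l)$ given by Step 1. The result is a minimal geodesic $\tilde\gamma$ that equals $\gamma$ on $[0,a]$ and avoids $D$ on $[a,l)$.

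Suppose $\gamma$ meets $D$ in $(a,l)$, and let $b$ be the first such time. For small $\varepsilon>0$, both curves lie in $X^\circ$ on $(a-\varepsilon,b)$. Being minimal, they are smooth $g$-geodesics there. They agree on $(a-\varepsilon,a]$, hence on $(a-\varepsilon,b)$. By continuity $\gamma(b)=\tilde\gamma(b)\notin D$, a contradiction. So $\gamma([a,l))\subset X^\circ$. Reversing $\gamma$ gives $\gamma((0,a])\subset X^\circ$. \qed

\end{document}
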